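\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\AID}{AID}
\DeclareMathOperator{\Sha}{Sha}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\rad}{rad}

\begin{document}

\title[Almost inner derivations and class-preserving automorphisms]{The solvability problem for almost inner derivations and class-preserving automorphisms}
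\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the almost inner derivations of a finite-dimensional Lie algebra, taken modulo the inner ones, form a nilpotent Lie algebra over an algebraically closed field of characteristic zero, and a solvable one over an algebraically closed or finite field of characteristic $p>3$. We prove that the group of outer class-preserving automorphisms of every finite group is solvable. We also construct a real Lie algebra for which the quotient is simple and a complex one for which it is not abelian. Over a perfect field of characteristic different from $2$ and $3$, the quotient is always solvable exactly when every finite-dimensional division algebra over the field is commutative.
\end{abstract}

\maketitle

\section{Introduction}

In 1913 Burnside \cite{Bur} found a finite group with an outer automorphism that sends every element to a conjugate. Automorphisms with the latter property are called \textit{class-preserving}, and their image in $\Out G$ is denoted by $\Out_c G$. The infinitesimal notion appeared in 1984, in the construction of isospectral deformations by Gordon and Wilson \cite{GW}. A derivation $D$ of a Lie algebra $\cL$ is \textit{almost inner} if $D(x)\in[\cL,x]$ for every $x\in\cL$. The quotient of the algebra of such derivations by the inner ones is called the \textit{Tate--Shafarevich algebra} of $\cL$ \cite{KO}. We write $\Sha(\cL)$ for it.

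There are two natural problems about $\Out_cG$ and $\Sha(\cL)$: to decide when they vanish, and to find what structure they can have when they do not. Much is known about the first. Feit and Seitz \cite{FS} proved that $\Out_cG=1$ for finite simple groups. Burde, Dekimpe and Verbeke \cite{BDV1,BDV2} computed $\Sha(\cL)$ for many classes of Lie algebras. They showed in particular that it vanishes for complex Lie algebras with abelian radical, and that it is nilpotent when $\cL$ is nilpotent.

Less is known about the second problem. Sah \cite{Sah} showed that $\Out_cG$ need not be abelian, and stated that it is solvable if Schreier's conjecture holds. As Kunyavski\u{\i} and Ostapenko report in \cite{KO}, Murai noticed a gap in that proof and obtained the statement conditionally on the Alperin--McKay conjecture. In \cite{KO} it is asked whether $\Sha(\cL)$ can be non-abelian, and whether it is solvable for every finite-dimensional $\cL$. Dietrich and de Graaf \cite{DG} answered the first question with an example over a finite field. We know of no earlier example over an algebraically closed field.

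Here we settle the solvability problem for finite groups, and for Lie algebras over all perfect fields of characteristic different from $2$ and $3$. For Lie algebras the answer turns out to depend on the field.

Our method shares its use of test elements with the proof by Ayupov and Kudaybergenov \cite{AK} that local derivations of semisimple Lie algebras are derivations. They evaluate a local derivation at elements such as $e_\alpha+e_\beta+e_{-(\alpha+2\beta)}$, which are spread over several root spaces. A single inner derivation must then serve for all the summands, and the element is chosen so that the unknown terms of the bracket miss the coordinates being compared. We work with chief factors and construct a test element of this kind in each of three situations (Lemmas~\ref{modular}, \ref{zero} and~\ref{pair}). The induction along a chief series is classical. A nilpotent test element was already used in \cite{BDV2} for algebras with abelian radical.

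Section 2 collects the known results we need. In Section 3 we prove the solvability and nilpotency theorems for Lie algebras, and in Section 4 the theorem on finite groups. Section 5 contains examples which show that the hypothesis on the field is necessary and that ``nilpotent'' cannot be replaced by ``abelian''.

\section{Preliminaries}

Throughout, Lie algebras and their modules are finite-dimensional over a field $\F$. We write $\AID(\cL)$ for the space of almost inner derivations of $\cL$, so that
$$
\Sha(\cL)=\AID(\cL)/\ad\cL .
$$
A derivation $D$ is almost inner exactly when for each $x$ there is $a\in\cL$ with $(D-\ad a)(x)=0$. If $D_1-\ad a_1$ and $D_2-\ad a_2$ annihilate $x$, then so does their commutator, and this commutator differs from $[D_1,D_2]$ by an inner derivation. Hence $\AID(\cL)$ is a Lie algebra. Its elements preserve every ideal of $\cL$ and induce almost inner derivations on every quotient.

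A \textit{chief series} of $\cL$ is a chain of ideals
\begin{equation}\label{chief}
0=I_0\subset I_1\subset\dots\subset I_n=\cL
\end{equation}
that cannot be refined. Its factors $I_j/I_{j-1}$, the \textit{chief factors}, are irreducible $\cL$-modules. For a chief factor $V$, the algebra $\End_{\cL}(V)$ is a division algebra by Schur's lemma.

Every derivation satisfies
\begin{equation}\label{comm}
[D,\ad x]=\ad D(x).
\end{equation}
Consequently, if $D$ preserves ideals $J\subset I$ and $D(\cL)$ acts trivially on $I/J$, then $D$ induces an $\cL$-module endomorphism of $I/J$.

A perfect field has \textit{dimension at most one} if every finite-dimensional division algebra over it is commutative \cite[Ch.~II, \S3]{Serre}. Algebraically closed fields, finite fields and $\mathbb C(t)$ are examples. A semisimple Lie algebra in characteristic zero is \textit{quasi-split} if it has a Borel subalgebra defined over $\F$. We regard the zero algebra as quasi-split.

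We use the following results.

(A) In characteristic zero, $[\cL,\Rad\cL]$ is a nilpotent ideal which acts as zero on every irreducible $\cL$-module. The algebra $\cL$ has a Levi subalgebra, and the restriction to it of any derivation of $\cL$ agrees with an inner derivation \cite[Ch.~I, \S\S5, 6]{Bou}.

(B) Over a field of characteristic zero and dimension at most one, every semisimple Lie algebra is quasi-split. This is Steinberg's theorem \cite[Ch.~III, \S2]{Serre}.

(C) Let $\cS$ be quasi-split and let $\cU$ be the nilradical of a Borel subalgebra defined over $\F$. Then $\cU$ contains an element $e$ whose centralizer in $\cS$ lies in $\cU$. Indeed, principal nilpotent elements have this property \cite{Kos}, and they form a non-empty Zariski open subset of $\cU$.

(D) Let $\F$ have characteristic $p>0$. Let $N$ be a non-abelian Lie algebra in which $0$ and $N$ are the only ideals stable under all derivations. Then
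$$
N\cong S\otimes\F[t_1,\dots,t_m]/(t_1^p,\dots,t_m^p)
$$
for a simple Lie algebra $S$ and some $m\geq0$. This is Block's theorem \cite{Block}.

(E) If $S$ is a simple Lie algebra over an algebraically closed field of characteristic $p>3$, then $\Der S/\ad S$ is solvable. This is Zassenhaus's conjecture, which for $p>3$ follows from the classification of simple Lie algebras; see \cite{Strade} and the account in \cite{BMP}.

\section{Almost inner derivations of finite-dimensional Lie algebras}

Our principal result on Lie algebras reads as follows.

\begin{theorem}\label{main}
Let $\cL$ be a Lie algebra over a perfect field $\F$ of characteristic different from $2$ and $3$.
\begin{enumerate}
\item[(a)] If $\End_{\cL}(V)$ is commutative for every abelian chief factor $V$, then $\Sha(\cL)$ is solvable. This holds for all $\cL$ when $\F$ has dimension at most one.
\item[(b)] If $\F$ has characteristic zero and $\cL/\Rad\cL$ is quasi-split, then $\Sha(\cL)$ is nilpotent. This holds for all $\cL$ when $\F$ has characteristic zero and dimension at most one.
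\item[(c)] If $\F=\mathbb R$, then a Levi subalgebra of $\Sha(\cL)$ is a direct sum of copies of $\mathfrak{su}(2)$.
\end{enumerate}
\end{theorem}

We argue in three steps. The first reduces (a) and (c) to derivations with values in a minimal ideal. The second treats non-abelian minimal ideals in positive characteristic. The third compares the action of a derivation on different chief factors and gives (b).

\subsection{Reduction to a minimal ideal}

For an ideal $N$ of $\cL$ put
$$
A(\cL,N)=\{D\in\AID(\cL):D(\cL)\subseteq N\},\qquad B(\cL,N)=A(\cL,N)/\ad N .
$$
Here $A(\cL,N)$ is an ideal of $\AID(\cL)$, and $\ad N$ is an ideal of $A(\cL,N)$ by \eqref{comm}.

\begin{lemma}\label{reduction}
Given a chief series \eqref{chief}, there is a chain of ideals $0=T_0\subseteq\dots\subseteq T_n=\Sha(\cL)$ such that $T_j/T_{j-1}$ is a quotient of a subalgebra of $B(\cL/I_{j-1},I_j/I_{j-1})$.
\end{lemma}

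\begin{proof}
Let $A_j=A(\cL,I_j)$ and let $T_j$ be its image in $\Sha(\cL)$. Passing to $\cL/I_{j-1}$ gives a homomorphism $A_j\to B(\cL/I_{j-1},I_j/I_{j-1})$ with kernel $A_{j-1}+\ad I_j$. This kernel is mapped into $T_{j-1}$.
\end{proof}

\begin{lemma}\label{minimal}
Let $N$ be a minimal ideal of $\cL$.
\begin{enumerate}
\item[(i)] If $N$ is abelian, then restriction to $N$ is a homomorphism of Lie algebras $A(\cL,N)\to\End_{\cL}(N)$ with abelian kernel.
\item[(ii)] If $N$ is not abelian, then restriction to $N$ embeds $B(\cL,N)$ in $\Der N/\ad N$. In characteristic zero, $B(\cL,N)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The restrictions are module endomorphisms by \eqref{comm}. Two maps that send $\cL$ into $N$ and annihilate $N$ have product zero, so the kernel is abelian.

(ii) The center of $N$ is an ideal of $\cL$, hence zero. If $D\in A(\cL,N)$ annihilates $N$, then \eqref{comm} shows that $D(\cL)$ lies in this center, so $D=0$. This gives the embedding. In characteristic zero, $\Rad N$ is an ideal of $\cL$. It is different from $N=[N,N]$, so $N$ is semisimple and $\Der N=\ad N$.
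\end{proof}

\subsection{Non-abelian minimal ideals in positive characteristic}

In this subsection $\F$ is perfect of characteristic $p>2$, and $N$ is a non-abelian minimal ideal of $\cL$. Write $N$ as in (D). Let $K$ be the centroid of $S$, which is a finite separable extension of $\F$. Then
$$
N=S\otimes_KC,\qquad C=K[t_1,\dots,t_m]/(t_1^p,\dots,t_m^p).
$$
The ring $C$ is the centroid of $N$. Indeed, $N$ is perfect, so its centroid is commutative. An element of the centroid is therefore linear over $\F[t_1,\dots,t_m]$, and its coefficients lie in $K$.

Each $D\in\Der N$ induces a derivation $\pi(D)$ of the centroid, determined by
$$
D(cy)=\pi(D)(c)\,y+c\,D(y),\qquad c\in C,\ y\in N.
$$
By separability $\pi(D)$ vanishes on $K$. So we have a homomorphism $\pi:\Der N\to\Der_KC$. Its kernel is $\Der_KS\otimes_KC$, which contains $\ad N$. We apply $\pi$ to derivations of $\cL$ that preserve $N$ by first restricting them, and we put
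$$
\mathfrak t=\pi(\ad\cL),\qquad \mathfrak c=\pi(A(\cL,N)).
$$
By \eqref{comm} we have $[\mathfrak c,\mathfrak t]=0$.

Let $\mathfrak m$ be the maximal ideal of $C$. For $v\in\Der_KC$ let $\overline v\in K^m$ be the vector of constant terms of $v(t_1),\dots,v(t_m)$.

\begin{lemma}\label{free}
The $K$-linear map $v\mapsto\overline v$ is injective on the centralizer of $\mathfrak t$ in $\Der_KC$.
\end{lemma}

\begin{proof}
Suppose that $v$ commutes with $\mathfrak t$ and $\overline v=0$. The ideal $J$ of $C$ generated by $v(C)$ is $\mathfrak t$-stable and lies in $\mathfrak m$. Then $S\otimes_KJ$ is an ideal of $\cL$ properly contained in $N$. Hence $J=0$ and $v=0$.
\end{proof}

The next lemma is where the pointwise condition enters.

\begin{lemma}\label{modular}
The Lie algebra $\mathfrak c$ is abelian.
\end{lemma}

\begin{proof}
Let $u,v\in\mathfrak c$. We first show that $\overline v$ and $\overline{[u,v]}$ are linearly dependent over $K$. Suppose they are not. A $K$-linear change of the variables preserves the relations $t_i^p=0$, so we may assume that
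$$
\overline v=(1,0,0,\dots,0),\qquad \overline{[u,v]}=(0,1,0,\dots,0).
$$
Fix a non-zero $s\in S$ and consider the test element
$$
x=Qs,\qquad Q=t_1t_2+t_3^2+\dots+t_m^2 .
$$
Choose $D\in A(\cL,N)$ with $\pi(D)=u$. Choose $a\in\cL$ such that $D'=D-\ad a$ annihilates $x$, and put $w=\pi(D')$. Then
$$
0=D'(Qs)=w(Q)s+QD'(s).
$$
The element $s$ is part of a basis of the free $C$-module $N$. Therefore
\begin{equation}\label{wQ}
w(Q)=t_2w(t_1)+t_1w(t_2)+2\sum_{i\geq3}t_iw(t_i)\in QC .
\end{equation}
Elements of $QC$ have no linear terms. So \eqref{wQ} gives $\overline w=0$, that is, $w(C)\subseteq\mathfrak m$.

Since $w-u\in\mathfrak t$, we have $[w,v]=[u,v]$. Evaluating at $t_2$ and reducing modulo $\mathfrak m$, we get
$$
1\equiv w(v(t_2))-v(w(t_2))\equiv-v(w(t_2)).
$$
By our choice of $\overline v$, this says that $t_1$ occurs in $w(t_2)$ with coefficient $-1$. Then the monomial $t_1^2$, which is non-zero because $p>2$, occurs in $w(Q)$ with coefficient $-1$. But it occurs in no element of $QC$. This contradicts \eqref{wQ}.

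Lemma~\ref{free} now gives $[u,v]\in Kv$. By symmetry $[u,v]\in Ku$. If $u$ and $v$ are independent over $K$, it follows that $[u,v]=0$. If they are dependent, they commute because they are $K$-linear.
\end{proof}

\begin{lemma}\label{modsolv}
If $p>3$, then $B(\cL,N)$ is solvable.
\end{lemma}

\begin{proof}
By Lemmas~\ref{minimal} and~\ref{modular}, the derived algebra of $B(\cL,N)$ embeds in
$$
\ker\pi/\ad N=(\Der_KS/\ad S)\otimes_KC .
$$
The algebra $S$ is central simple over $K$, so it stays simple over the algebraic closure of $K$. Hence $\Der_KS/\ad S$ is solvable by (E), and so is its tensor product with $C$.
\end{proof}

\subsection{Characteristic zero}

\begin{lemma}\label{zero}
Suppose that $\F$ has characteristic zero and $\cL/\Rad\cL$ is quasi-split. For every $D\in\AID(\cL)$ there is $a\in\cL$ such that $D-\ad a$ induces zero on all chief factors of $\cL$.
\end{lemma}

\begin{proof}
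Put $\cR=\Rad\cL$ and $\cN=[\cL,\cR]$, and let $\cS$ be a Levi subalgebra. By (A) we may subtract an inner derivation and assume that $D(\cS)=0$. Since $D$ is almost inner, $D(\cR)\subseteq\cN$. Thus for every $z\in\cR$ the derivation $D-\ad z$ maps $\cL$ into $\cN$. By (A) and \eqref{comm}, it induces $\cL$-module endomorphisms of all chief factors and of $M=\cN/[\cN,\cN]$.

Let $\rad M$ be the intersection of the maximal submodules of $M$, and let $J\subseteq\cN$ be its preimage. We compute in $\cL/J$, where
$$
\cN/J=V_1\oplus\dots\oplus V_r
$$
is a direct sum of abelian minimal ideals. Each $V_i$ is preserved by $D$.

Take $e\in\cU\subseteq\cS$ as in (C). The algebra $\cU$ acts on $V_i$ by nilpotent operators, so by Engel's theorem we can choose $v_i\in V_i$ outside $[\cU,V_i]$. Consider the test element
$$
x=e+v_1+\dots+v_r .
$$
There are $s\in\cS$ and $z\in\cR$ with $D(x)=[s+z,x]$. The $\cS$-component of this equation is $[s,e]=0$, so $s\in\cU$. What remains of the equation is
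\begin{equation}\label{test}
\sum_i(D-\ad z)(v_i)=[z,e]+\sum_i[s,v_i].
\end{equation}
The $\cS$-module $\cR/\cN$ is trivial. By complete reducibility, $z$ is the sum of an element of $\cN$ and an element commuting with $\cS$. Hence $[z,e]\in[e,\cN]$, and the right side of \eqref{test} lies in $\bigoplus_i[\cU,V_i]$.

Put $D'=D-\ad z$. We have shown that $D'(v_i)\in[\cU,V_i]$ for all $i$. A non-zero endomorphism of the irreducible module $V_i$ is bijective and maps $[\cU,V_i]$ onto itself, so it cannot send $v_i$ into this subspace. Therefore $D'$ vanishes on every $V_i$, which means that $D'(M)\subseteq\rad M$.

As $D'$ is a module endomorphism of $M$, it maps $\rad^kM$ into $\rad^{k+1}M$ for all $k$. So it is nilpotent on $M$. The factors of the lower central series of $\cN$ are quotients of tensor powers of $M$, so $D'$ is nilpotent on $\cN$. Since $D'(\cL)\subseteq\cN$, it is nilpotent on $\cL$. On a chief factor $V$ it thus induces a nilpotent element of the division algebra $\End_{\cL}(V)$, and this element is zero.
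\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
(a) By Lemmas~\ref{minimal} and~\ref{modsolv}, all the algebras $B(\cL/I_{j-1},I_j/I_{j-1})$ are solvable. Hence $\Sha(\cL)$ is solvable by Lemma~\ref{reduction}.

(b) Let $A_0$ consist of those $D\in\AID(\cL)$ with $D(I_j)\subseteq I_{j-1}$ for all $j$. This is a Lie algebra of strictly triangular matrices, so it is nilpotent. By Lemma~\ref{zero} it maps onto $\Sha(\cL)$. The last assertion follows from (B).

(c) A simple subalgebra of $\Sha(\cL)$ embeds in one of the factors $T_j/T_{j-1}$. By Lemmas~\ref{reduction} and~\ref{minimal}, it is then a quotient of a Lie subalgebra of $\mathbb R$, $\mathbb C$ or the quaternion algebra $\mathbb H$. As a Lie algebra $\mathbb H=\mathbb R\oplus\mathfrak{su}(2)$, so the only possibility is $\mathfrak{su}(2)$.
\end{proof}

\begin{remark}
We do not settle the problem over imperfect fields or in characteristic $2$ and $3$. For a perfect field of characteristic $3$ the only missing ingredient is (E), which is false there \cite{BMP}.
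\end{remark}

\section{Class-preserving automorphisms of finite groups}

We now turn to groups. The pointwise condition is needed only on the non-abelian chief factors, so the result applies to a group larger than $\Out_cG$.

\begin{theorem}\label{groups}
Let $G$ be a finite group with a fixed chief series. Let $A(G)$ be the group of automorphisms that preserve the terms of the series and send each element of each of its non-abelian factors to a $G$-conjugate. Then $A(G)/\Inn G$ is solvable. In particular, $\Out_cG$ is solvable.
\end{theorem}

The classification of finite simple groups is used only through Schreier's conjecture: $\Out S$ is solvable for every finite simple group $S$ \cite[Theorem 7.1.1]{GLS}.

Let $G\neq1$ and let $N$ be the smallest non-trivial term of the series. Let $H$ be the group of those $\alpha\in A(G)$ that induce the identity on $G/N$. Write $c_g$ for conjugation by $g$.

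Suppose that $N$ is non-abelian. Then $N=S_1\times\dots\times S_m$ is a product of isomorphic simple groups, and an automorphism $\alpha$ of $G$ preserving $N$ induces a permutation $\pi_\alpha$ of the factors. We write $\pi_g$ for the permutation induced by $c_g$. For $\alpha\in H$ we have $\alpha c_g\alpha^{-1}=c_{\alpha(g)}$ and $\alpha(g)\in gN$. Hence
\begin{equation}\label{perm}
\pi_\alpha\pi_g=\pi_g\pi_\alpha,\qquad \alpha\in H,\ g\in G .
\end{equation}
This relation alone does not make the permutations $\pi_\alpha$ form a solvable group: the centralizer of a regular permutation group is isomorphic to that group. The next lemma is the counterpart of Lemma~\ref{modular}.

\begin{lemma}\label{pair}
If $N$ is non-abelian, then $\pi_\alpha\pi_\beta=\pi_\beta\pi_\alpha$ for all $\alpha,\beta\in H$.
\end{lemma}

\begin{proof}
Fix $i$ and put $j=\pi_\beta(i)$. If $j\neq i$, choose $s\in S_i$ and $t\in S_j$ of different prime orders and put $x=st$. Such elements exist because a non-abelian simple group does not have prime power order. If $j=i$, let $x$ be any non-identity element of $S_i$.

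There is $g\in G$ with $\alpha(x)=gxg^{-1}$. Comparing the positions and the orders of the non-trivial components on the two sides, we obtain
$$
\pi_\alpha(i)=\pi_g(i),\qquad \pi_\alpha(j)=\pi_g(j).
$$
Together with \eqref{perm} this gives
$$
\pi_\alpha\pi_\beta(i)=\pi_g\pi_\beta(i)=\pi_\beta\pi_g(i)=\pi_\beta\pi_\alpha(i).\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{groups}]
We use induction on $|G|$. Give $G/N$ the induced chief series. There is a natural homomorphism
$$
A(G)/\Inn G\to A(G/N)/\Inn(G/N),
$$
and its target is solvable by induction. Its kernel is the image of $H$, and so is a quotient of $H/I$, where $I=\{c_n:n\in N\}$. It suffices to show that $H/I$ is solvable.

The automorphisms that are trivial on both $N$ and $G/N$ form a group isomorphic to the group of $1$-cocycles of $G/N$ with values in $Z(N)$. So the kernel of the restriction map $H\to\Aut N$ is abelian, and it is trivial when $N$ is non-abelian.

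Let $N$ be abelian. For $\alpha\in H$, the elements $g$ and $\alpha(g)$ act on $N$ in the same way. Hence $\alpha|_N$ is an endomorphism of the irreducible $G$-module $N$. These endomorphisms form a finite division ring, which is commutative. Thus $H$ is metabelian.

Let $N$ be non-abelian. Then $H/I$ embeds in $\Out N$. By Lemma~\ref{pair}, its derived subgroup fixes every factor $S_i$, and so embeds in $\Out S_1\times\dots\times\Out S_m$. This group is solvable.

Finally, a class-preserving automorphism preserves all normal subgroups and is class-preserving on all quotients. So it belongs to $A(G)$.
\end{proof}

\section{Lie algebras with non-abelian Tate--Shafarevich algebra}

The following examples complement Theorem~\ref{main}.

\begin{theorem}\label{examples}
\begin{enumerate}
\item[(a)] Let $\F$ have characteristic different from $2$. If there is a non-commutative finite-dimensional division algebra over $\F$, then there is a Lie algebra $\cL$ over $\F$ with $\Sha(\cL)$ not solvable.
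\item[(b)] For every $m\geq1$ there is a real Lie algebra $\cL$ of dimension $7m$ with $\Sha(\cL)\cong\mathfrak{su}(2)^m$.
\item[(c)] Over every field of characteristic zero there is a nilpotent Lie algebra $\cL$ of dimension $21$ with $\Sha(\cL)$ not abelian.
\end{enumerate}
\end{theorem}

In each case, as in the filiform example of \cite[Section 4]{AK}, the inner derivation needed at a given point is found by dividing by a leading coefficient of that point.

\subsection{Division algebras}

Let $E$ be a finite-dimensional division algebra over $\F$ with center $Z$. Let $\cL_E=E\oplus E$ with the bracket
$$
[(a,v),(b,w)]=(ab-ba,\ aw-bv).
$$
For $q\in E$ define $D_q(a,v)=(0,vq)$.

\begin{lemma}\label{division}
Each $D_q$ is an almost inner derivation of $\cL_E$. It is inner if and only if $q\in Z$.
\end{lemma}

\begin{proof}
Left and right multiplications commute, so $D_q$ is a derivation. If $a\neq0$, then
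$$
D_q(a,v)=[(0,-a^{-1}vq),(a,v)].
$$
If $a=0$ and $v\neq0$, then
$$
D_q(0,v)=[(vqv^{-1},0),(0,v)].
$$
Thus $D_q$ is almost inner. If $D_q=\ad(b,w)$, then $bv=vq$ for all $v$, so $q=b\in Z$. Conversely, $D_q=\ad(q,0)$ for $q\in Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{examples}(a) and (b)]
(a) By Lemma~\ref{division}, the map $q\mapsto-D_q$ embeds the Lie algebra $E/Z$ in $\Sha(\cL_E)$. Over the algebraic closure of $Z$, the algebra $E/Z$ becomes $\mathfrak{pgl}_n$, where $n\geq2$ if $E\neq Z$. In characteristic different from $2$ this algebra is not solvable.

(b) Let $\mathbb H_0\cong\mathfrak{su}(2)$ be the space of imaginary quaternions, and consider the subalgebra $\cL=\mathbb H_0\oplus\mathbb H$ of $\cL_{\mathbb H}$. For $q\in\mathbb H_0$ we have $vqv^{-1}\in\mathbb H_0$. So the proof of Lemma~\ref{division} shows that $D_q$ is almost inner on $\cL$, and that it is inner only for $q=0$.

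Conversely, by (A) an almost inner derivation of $\cL$ is congruent modulo $\ad\cL$ to one that annihilates the Levi subalgebra $\mathbb H_0$. On the ideal $\mathbb H$ such a derivation commutes with left multiplications, so it equals $D_q$ for some $q\in\mathbb H$. The pointwise condition at $(0,1)$ forces $q\in\mathbb H_0$. Hence $\Sha(\cL)\cong\mathfrak{su}(2)$.

Almost inner derivations preserve ideals, so $\Sha$ takes direct sums to direct sums. This gives the assertion for all $m$.
\end{proof}

Theorems~\ref{main} and~\ref{examples}(a) together determine the fields over which the solvability question has a positive answer.

\begin{corollary}
Let $\F$ be a perfect field of characteristic different from $2$ and $3$. Then $\Sha(\cL)$ is solvable for all finite-dimensional Lie algebras $\cL$ over $\F$ if and only if $\F$ has dimension at most one. In characteristic zero, these conditions are also equivalent to the nilpotency of all the algebras $\Sha(\cL)$.
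\end{corollary}

\subsection{A nilpotent example}

We again use commuting left and right multiplications, now in a twisted polynomial ring. This is in the spirit of Sah's groups \cite{Sah}, with a local ring in place of a finite field.

Let $\F$ have characteristic zero. Let $K=\F[\varepsilon]/(\varepsilon^5)$, and let $\sigma$ be the automorphism of $K$ with $\sigma(\varepsilon)=2\varepsilon$. For each $f\in K$ there is a unit $\eta(f)$ with
$$
\eta(f)\,\sigma(f)=f .
$$
Consider the vector space $M=M_0\oplus M_1\oplus M_2$, where
$$
M_0=\operatorname{span}\{1,\varepsilon\},\qquad M_1=K,\qquad M_2=K/\operatorname{span}\{1,\varepsilon,\varepsilon^2\}.
$$
The class of $f\in K$ in $M_2$ is denoted by $\overline f$. For $b\in K$ define polynomial maps from $M$ to $M$ by their values at $m=(m_0,m_1,m_2)$:
\begin{align*}
L_b(m)&=\bigl(0,\ b\sigma(m_0),\ \overline{b\sigma(m_1)}\bigr),&
P_b(m)&=\bigl(0,\ 0,\ \overline{b\sigma^2(m_0)}\bigr),\\
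R_b(m)&=\bigl(0,\ m_0b,\ \overline{m_1\sigma(b)}\bigr),&
Y_b(m)&=\tfrac12\bigl(0,\ 0,\ \overline{b\sigma^2(m_0^2)}\bigr).
\end{align*}
We identify $u\in M$ with the constant map of value $u$.

The polynomial maps $M\to M$ form a Lie algebra under $[F,G]=F'G-G'F$, where $F'G$ is the derivative of $F$ in the direction $G$. This is the opposite of the usual bracket of vector fields. Direct computation gives
\begin{gather*}
[L_b,u]=L_b(u),\qquad [P_b,u]=P_b(u),\qquad [R_b,u]=R_b(u),\\
[Y_b,u]=P_{b\sigma^2(u_0)},\qquad [L_a,L_b]=P_{a\sigma(b)-b\sigma(a)},\\
[R_a,R_b](m)=\bigl(0,\ 0,\ \overline{m_0(b\sigma(a)-a\sigma(b))}\bigr).
\end{gather*}
All other brackets among these maps vanish. In particular $[L_a,R_b]=0$, because both compositions send $m$ to $(0,0,\overline{a\sigma(m_0b)})$.

It follows that
$$
\cL=M\oplus L_K\oplus P_K\oplus Y_K
$$
is a Lie algebra, of dimension $9+5+3+4=21$. It is graded, with $M_0$, $L_K$ and $Y_K$ in degree $1$, with $M_1$ and $P_K$ in degree $2$, and with $M_2$ in degree $3$. So it is nilpotent. For $c\in K$, the map $D_c=[R_c,\,\cdot\,]$ is a derivation of $\cL$. It acts on $M$ as $R_c$ and annihilates the other three summands.

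\begin{lemma}\label{almost}
If $c\in\varepsilon K$, then $D_c$ is almost inner.
\end{lemma}

\begin{proof}
Let $x=u+L_a+P_{a'}+Y_{a''}$, so that $D_c(x)=R_c(u)$.

Case 1. $u_0\neq0$. The ideal $K\sigma^2(u_0)$ contains $\varepsilon K$. As $d$ runs over $K$, the elements $[P_d,x]=P_d(u)$ therefore fill $M_2$. The elements $[Y_d,x]=P_{d\sigma^2(u_0)}$ fill $P_K$, since $P_1=0$. Thus $M_2+P_K\subseteq[\cL,x]$. For $b=c\,\eta(u_0)$ we have $b\sigma(u_0)=u_0c$. Hence $D_c(x)-[L_b,x]\in M_2+P_K$, and so $D_c(x)\in[\cL,x]$.

Case 2. $u_0=0$ and $a\notin\varepsilon^4K$. Now $D_c(x)\in M_2$. For $w\in M_1$ we have $[w,x]=-(0,0,\overline{a\sigma(w)})$. These elements fill $M_2$, because $aK\supseteq\varepsilon^3K$.

Case 3. $u_0=0$ and $a\in\varepsilon^4K$. Put $b=\sigma(c)\eta(u_1)$. Then $b\in\varepsilon K$, so $[L_b,L_a]=0$. Therefore
$$
[L_b,x]=\bigl(0,0,\overline{b\sigma(u_1)}\bigr)=\bigl(0,0,\overline{u_1\sigma(c)}\bigr)=D_c(x).\qedhere
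$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{examples}(c)]
By Lemma~\ref{almost} it suffices to show that $[D_\varepsilon,D_{\varepsilon^2}]$ is not inner. On $M$ this derivation is the map
$$
T(m)=\bigl(0,\ 0,\ -2\,\overline{\varepsilon^3m_0}\bigr).
$$
Suppose that it equals $\ad(u+L_a+P_b+Y_d)$. Restricting to $M$ and taking components in $M$, we get $T=L_a+P_b$. The $M_1$-component at $m=(1,0,0)$ shows that $a=0$.

Let $b_3$ be the coefficient of $\varepsilon^3$ in $b$. The coefficient of $\overline{\varepsilon^3}$ at $m=(1,0,0)$ gives $b_3=-2$. The coefficient of $\overline{\varepsilon^4}$ at $m=(\varepsilon,0,0)$ gives $4b_3=-2$. These two equations are incompatible.
\end{proof}

\begin{remark}
We do not know whether the nilpotency class of $\Sha(\cL)$ is unbounded as $\cL$ ranges over complex Lie algebras.
\end{remark}

\end{document}
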